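\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Notation}[Defn]{Notation}
\newtheorem{Remark}{Remark}
\newtheorem{Ex}[Remark]{Example}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mk}[1]{\mathfrak{#1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\state}[1]{\varphi\left[#1\right]}
\renewcommand{\phi}{\varphi}
\newcommand{\vu}{{\vec{u}}}
\newcommand{\vv}{{\vec{v}}}
\newcommand{\vw}{{\vec{w}}}
\newcommand{\vs}{{\vec{s}}}
\newcommand{\Fock}{\phi_{\mc{C}, \set{\mc{T}_i}}}
\newcommand{\br}{\medskip\noindent}

\title[States with monic orthogonal polynomials]{States with monic non-commutative orthogonal polynomials: a short proof}
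\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Anshelevich's characterization of the states, faithful or not, that have monic orthogonal polynomials in non-commuting variables. It rests on one elementary lemma and on generating the polynomials by the Stieltjes procedure.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
The monic orthogonal polynomials of a measure on the real line can be produced by two procedures. In that of Gram and Schmidt, $P_{n+1}$ is obtained by orthogonalizing $x^{n+1}$ against $P_0, \ldots, P_n$. In that of Stieltjes, one orthogonalizes $x P_n$ instead; see \cite[Section 4.1]{Gautschi}, and \cite{Liu-Narayan} for several commuting variables. If the measure has infinite support, the results are the same. If some non-zero polynomials have norm zero, the results can differ, and only the second family is certain to satisfy a three-term recursion.

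\br
In non-commuting variables, the measure is replaced by a state on $\mf{R}\langle x_1, \ldots, x_d \rangle$, and monic orthogonal polynomials may fail to exist. For faithful states, Anshelevich characterized such polynomials by a recursion relation \cite[Proposition 3]{AnsSheffer}. In \cite[Theorem 2]{AnsMonic}, restated as Theorem~\ref{Thm:Main} below, he removed the faithfulness assumption and added descriptions by moments and by operators on a Fock space. His proof reaches the recursion by way of the Fock space. From the given state it builds a second state with its own orthogonal polynomials, and it identifies the two by an induction that alternates between polynomials and moments. Degeneracy is handled by separate lemmas and case distinctions. For the return from the recursion to orthogonality, the reader is asked to adapt the argument of \cite{AnsSheffer}.

\br
The observation of this note is that the Stieltjes procedure makes this detour unnecessary. If a state has monic orthogonal polynomials, then orthogonalizing \emph{any} monic polynomials against lower degrees produces such a system. When the polynomials being orthogonalized are $x_i P_{\vu}$, the recursion holds exactly, because it is the definition of the next polynomial. The state then equals its Fock model because both vanish on every $P_{\vu}$ other than $1$. Faithful and non-faithful states are treated by the same lines, and the one lemma we need also gives the moment and determinant conditions.

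\br
The individual ingredients are known. The proof of Lemma~\ref{Lemma:Projection} is the usual uniqueness argument, as in \cite[Lemma 1]{AnsMonic}. The recursion coefficients are computed in the classical way, as they are for faithful states in \cite{AnsSheffer}. Orthogonal polynomials are identified with a Fock space basis in \cite{Accardi-Bozejko} for one variable and in \cite{Constantinescu,Banks-Const} for faithful states; the version used here, and the determinant identities, are from \cite{AnsMonic}. Degenerate states in commuting variables are studied without passing to a quotient in \cite{ABD}. Our contribution is the use of the Stieltjes procedure to deal with degeneracy, and the resulting arrangement of the proof. No result of these papers is assumed.

\section{Preliminaries}

\subsection{Polynomials}
Write $\mf{R}\langle \mb{x} \rangle$ for the real algebra of polynomials in non-commuting variables $x_1, \ldots, x_d$. A \emph{multi-index} is a word $\vu = (u(1), \ldots, u(k))$ in the letters $1, \ldots, d$, of length $\abs{\vu} = k \geq 0$. We denote the empty word by $\emptyset$, the word $\vu$ with the letter $i$ prefixed by $(i, \vu)$, and the word $\vu$ with its first letter deleted by $\vu'$. Put $x_{\vu} = x_{u(1)} \cdots x_{u(k)}$, and let $\ast$ be the linear map that reverses each monomial.

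\br
Let $V_n$ be the space of polynomials of degree less than $n$, with $V_0 = \set{0}$. A family $\set{P_{\vu}}$ is \emph{monic} if $P_{\vu} \in x_{\vu} + V_{\abs{\vu}}$ for every $\vu$. In that case $P_\emptyset = 1$, and by triangularity $\set{P_{\vv} : \abs{\vv} < n}$ is a basis of $V_n$.

\begin{Defn}
A \emph{state} is a linear functional $\phi : \mf{R}\langle \mb{x} \rangle \to \mf{R}$ with $\state{1} = 1$, $\state{P^\ast} = \state{P}$ and $\state{P^\ast P} \geq 0$ for all $P$. Set
\[
\ip{P}{Q} = \state{P^\ast Q}, \qquad \norm{P}^2 = \ip{P}{P}.
\]
The state is \emph{faithful} if $\norm{P} = 0$ forces $P = 0$. A \emph{monic orthogonal polynomial system} (MOPS) for $\phi$ is a monic family with $\ip{P_{\vu}}{P_{\vv}} = 0$ for all $\vu \neq \vv$.
\end{Defn}

\begin{Remark}
The form $\ip{\cdot}{\cdot}$ is symmetric and positive semi-definite, and $\ip{x_i P}{Q} = \ip{P}{x_i Q}$. Write $P \equiv Q$ if $\norm{P - Q} = 0$. By the Cauchy--Schwarz inequality, a polynomial of norm zero is orthogonal to everything, so $\equiv$ respects linear combinations and inner products. For the same reason, if we put $c(F, P) = \ip{F}{P} / \norm{P}^2$ when $\norm{P} \neq 0$ and $c(F, P) = 0$ otherwise, then
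\begin{equation}
\label{Coefficient}
c(F, P) \norm{P}^2 = \ip{F}{P} \qquad \text{for all } F, P.
\end{equation}
\end{Remark}

\begin{Lemma}
\label{Lemma:Projection}
Fix $n \geq 0$. Let $\set{Q_{\vv}}$ be a monic family in which each member of degree less than $n$ is orthogonal to all the other members. If $\abs{\vu} = \abs{\vw} = n$ and $S \in x_{\vu} + V_n$, then
\begin{align}
Q_{\vu} & \equiv S - \sum_{\abs{\vv} < n} c(S, Q_{\vv}) \, Q_{\vv}, \label{Projection} \\
\ip{Q_{\vu}}{Q_{\vw}} & = \ip{x_{\vu}}{x_{\vw}} - \sum_{\abs{\vv} < n} c(x_{\vu}, Q_{\vv}) \ip{Q_{\vv}}{x_{\vw}}. \label{Gram}
\end{align}
\end{Lemma}

\begin{proof}
By the hypothesis and \eqref{Coefficient}, both sides of \eqref{Projection} are orthogonal to the basis $\set{Q_{\vv} : \abs{\vv} < n}$ of $V_n$. Their difference lies in $V_n$, so it is orthogonal to itself. Since $Q_{\vw} - x_{\vw} \in V_n$, we have $\ip{Q_{\vu}}{Q_{\vw}} = \ip{Q_{\vu}}{x_{\vw}}$, and \eqref{Projection} with $S = x_{\vu}$ gives \eqref{Gram}.
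\end{proof}

\section{States with monic orthogonal polynomials}
\noindent
The statement of the theorem refers to two constructions from \cite{AnsMonic}, which we recall together with all the properties we use.

\begin{Notation}
Let $\mk{h}_n = \det \bigl( \ip{x_{\vv}}{x_{\vw}} \bigr)_{\abs{\vv}, \abs{\vw} < n}$, with $\mk{h}_0 = 1$. For $\abs{\vu} = n$, index the rows and the columns of a matrix $M_{\vu}(\mb{x})$, in the same order, by $\vu$ and the words of length less than $n$. Its $(\vv, \vw)$ entry is $\ip{x_{\vv}}{x_{\vw}}$ for $\abs{\vv} < n$, and its $(\vu, \vw)$ entry is $x_{\vw}$. For any word $\vs$, let $h_{\vs, \vu}$ be the determinant obtained by replacing each entry $x_{\vw}$ of row $\vu$ with $\ip{x_{\vs}}{x_{\vw}}$, and let $h_{\vu} = h_{\vu, \vu}$. Expansion along that row shows that
\begin{equation}
\label{Determinant}
\det M_{\vu} \in \mk{h}_n x_{\vu} + V_n, \qquad \ip{x_{\vs}}{\det M_{\vu}} = h_{\vs, \vu}.
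\end{equation}
\end{Notation}

\subsection{Fock space construction}
Take real numbers $C_{\vu}$, for $\vu \neq \emptyset$, and $B_{i, \vw, \vu}$, for $1 \leq i \leq d$ and $\abs{\vw} = \abs{\vu}$. Define $K_\emptyset = 1$ and $K_{\vu} = C_{\vu} K_{\vu'}$, so that $K_{\vu} = \prod_{j=1}^k C_{(u(j), \ldots, u(k))}$ for $\abs{\vu} = k$. Call these coefficients \emph{admissible} if
\begin{equation}
\label{Admissible}
C_{\vu} \geq 0, \qquad B_{i, \vw, \vu} K_{\vw} = B_{i, \vu, \vw} K_{\vu}.
\end{equation}
The algebraic full Fock space of $\mf{R}^d$ has the basis $e_{\vu} = e_{u(1)} \otimes \cdots \otimes e_{u(k)}$, with $e_\emptyset = \Omega$. Given admissible coefficients, equip it with the pre-inner product $\ip{e_{\vu}}{e_{\vv}}_{\mc{C}} = \delta_{\vu, \vv} K_{\vu}$ and the operators
\[
a_i^+ e_{\vu} = e_{(i, \vu)}, \qquad
\mc{T}_i e_{\vu} = \sum_{\abs{\vw} = \abs{\vu}} B_{i, \vw, \vu} \, e_{\vw}, \qquad
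\tilde{a}_i^- e_{\vu} = \delta_{i, u(1)} C_{\vu} \, e_{\vu'},
\]
where $\tilde{a}_i^- \Omega = 0$. In the notation of \cite{AnsMonic}, $C_{\vu}$ and $K_{\vu}$ are the entries of the diagonal matrices $\mc{C}$ and $\mc{K}_{\mc{C}}$, and \eqref{Admissible} reads $\mc{C} \geq 0$, $\mc{K}_{\mc{C}} \mc{T}_i = \mc{T}_i^t \mc{K}_{\mc{C}}$.

\begin{Defn}
Let $\mc{X}_i = a_i^+ + \mc{T}_i + \tilde{a}_i^-$ and $\mb{X} = (\mc{X}_1, \ldots, \mc{X}_d)$. The \emph{Fock state} of the admissible coefficients is $\Fock[P] = \ip{\Omega}{P(\mb{X}) \Omega}_{\mc{C}}$.
\end{Defn}

\noindent
The operator $\mc{T}_i$ is symmetric by \eqref{Admissible}, and
\[
\ip{a_i^+ e_{\vv}}{e_{\vu}}_{\mc{C}} = \delta_{\vu, (i, \vv)} C_{\vu} K_{\vv} = \ip{e_{\vv}}{\tilde{a}_i^- e_{\vu}}_{\mc{C}}.
\]
So $\mc{X}_i$ is symmetric, and
\begin{equation}
\label{Isometry}
\Fock[P^\ast Q] = \ip{P(\mb{X}) \Omega}{Q(\mb{X}) \Omega}_{\mc{C}}.
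\end{equation}
In particular $\Fock$ is a state. In \cite{AnsMonic} the space is also complexified, divided by the vectors of norm zero, and completed. This does not change $\Fock$: each of the operators has an adjoint, and so preserves those vectors by the Cauchy--Schwarz inequality.

\begin{Thm}[Anshelevich]
\label{Thm:Main}
For a state $\phi$ on $\mf{R}\langle \mb{x} \rangle$, conditions \textup{(a)--(e)} are equivalent.
\begin{enumerate}
\item[(a)]
$\phi$ has a MOPS.
\item[(b)]
The Gram--Schmidt polynomials, defined recursively by
\[
P_{\vu} = x_{\vu} - \sum_{\abs{\vv} < \abs{\vu}, \ \norm{P_{\vv}} \neq 0} \frac{\ip{x_{\vu}}{P_{\vv}}}{\norm{P_{\vv}}^2} P_{\vv},
\]
form a MOPS for $\phi$.
\item[(c)]
There are admissible coefficients and polynomials $\set{P_{\vu}}$, with $P_\emptyset = 1$ and $\state{P_{\vu}} = 0$ for $\vu \neq \emptyset$, such that for all $i$ and $\vu$,
\begin{equation}
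\label{Recursion}
x_i P_{\vu} = P_{(i, \vu)} + \sum_{\abs{\vw} = \abs{\vu}} B_{i, \vw, \vu} P_{\vw} + \delta_{i, u(1)} C_{\vu} P_{\vu'}.
\end{equation}
The last term is omitted when $\vu = \emptyset$.
\item[(d)]
$\phi$ has a MOPS $\set{P_{\vu}}$, and for all distinct $\vu, \vw$ of the same length $n$,
\begin{equation}
\label{Moments}
\ip{x_{\vu}}{x_{\vw}} = \sum_{\abs{\vv} < n, \ \norm{P_{\vv}} \neq 0} \frac{\ip{x_{\vu}}{P_{\vv}} \ip{P_{\vv}}{x_{\vw}}}{\norm{P_{\vv}}^2}.
\end{equation}
Consequently the moments $\state{x_{\vs}}$ with $\abs{\vs}$ even and $x_{\vs}^\ast \neq x_{\vs}$ are determined by the other moments.
\item[(e)]
$\phi = \Fock$ for some admissible coefficients.
\end{enumerate}
When $\phi$ is faithful, they are also equivalent to each of \textup{(f)} and \textup{(g)}.
\begin{enumerate}
\item[(f)]
The polynomials $D_{\vu} = \det M_{\vu}(\mb{x}) / \mk{h}_{\abs{\vu}}$ are mutually orthogonal.
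\item[(g)]
For all distinct $\vu, \vw$ of the same length $n$,
\[
\ip{x_{\vu}}{x_{\vw}} = \sum_{\abs{\vv} < n, \ h_{\vv} \neq 0} \frac{h_{\vu, \vv} \, h_{\vw, \vv}}{h_{\vv} \, \mk{h}_{\abs{\vv}}}.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
(a) $\Leftrightarrow$ (b).
Let $\set{Q_{\vu}}$ be a MOPS. Define a monic family, degree by degree, by
\begin{equation}
\label{Procedure}
P_{\vu} = S_{\vu} - \sum_{\abs{\vv} < \abs{\vu}} c(S_{\vu}, P_{\vv}) \, P_{\vv},
\end{equation}
where at each step $S_{\vu} \in x_{\vu} + V_{\abs{\vu}}$ may be chosen freely. If $P_{\vv} \equiv Q_{\vv}$ for all $\abs{\vv} < \abs{\vu}$, then $P_{\vu} \equiv Q_{\vu}$ by \eqref{Projection}. By induction, \emph{every choice of the $S_{\vu}$ yields a MOPS}. The choice $S_{\vu} = x_{\vu}$ gives (b). The converse is immediate.

\br
(a) $\Rightarrow$ (c).
Choose $S_{(i, \vu)} = x_i P_{\vu}$ instead. Again $\set{P_{\vu}}$ is a MOPS, so $\state{P_{\vu}} = \ip{P_\emptyset}{P_{\vu}} = 0$ for $\vu \neq \emptyset$. Now \eqref{Procedure} is the polynomial identity
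\[
x_i P_{\vu} = P_{(i, \vu)} + \sum_{\abs{\vv} \leq \abs{\vu}} c(x_i P_{\vu}, P_{\vv}) \, P_{\vv}.
\]
For $\abs{\vv} < \abs{\vu}$ we have $x_i P_{\vv} - P_{(i, \vv)} \in V_{\abs{\vu}}$, and therefore
\begin{equation}
\label{Lower}
\ip{x_i P_{\vu}}{P_{\vv}} = \ip{P_{\vu}}{x_i P_{\vv}} = \delta_{\vu, (i, \vv)} \norm{P_{\vu}}^2.
\end{equation}
So the identity is \eqref{Recursion}, with
\[
B_{i, \vw, \vu} = c(x_i P_{\vu}, P_{\vw}), \qquad C_{\vu} = c(x_{u(1)} P_{\vu}, P_{\vu'}) \geq 0.
\]
By \eqref{Coefficient} and \eqref{Lower}, $C_{\vu} \norm{P_{\vu'}}^2 = \norm{P_{\vu}}^2$, whence $K_{\vu} = \norm{P_{\vu}}^2$. By \eqref{Coefficient} again, $B_{i, \vw, \vu} K_{\vw} = \ip{x_i P_{\vu}}{P_{\vw}}$. This is symmetric in $\vu$ and $\vw$, so the coefficients are admissible.

\br
(c) $\Rightarrow$ (e) $\Rightarrow$ (a).
For any admissible coefficients, \eqref{Recursion} and $P_\emptyset = 1$ determine a unique family $\set{P_{\vu}}$, and it is monic. It satisfies $P_{\vu}(\mb{X}) \Omega = e_{\vu}$, since by induction on the degree,
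\[
P_{(i, \vu)}(\mb{X}) \Omega = (\mc{X}_i - \mc{T}_i - \tilde{a}_i^-) \, e_{\vu} = e_{(i, \vu)}.
\]
By \eqref{Isometry}, this family is a MOPS for $\Fock$, which proves (e) $\Rightarrow$ (a). In particular $\Fock[P_{\vu}] = \delta_{\vu, \emptyset}$. Under (c), $\phi$ takes the same values on the basis $\set{P_{\vu}}$, and so $\phi = \Fock$.

\br
(a) $\Leftrightarrow$ (d).
Condition (d) includes (a), and \eqref{Gram} gives \eqref{Moments} for every MOPS. For the MOPS in (b), the right side of \eqref{Moments} is computed from moments of degree less than $2n$. Every non-symmetric monomial of degree $2n$ is $x_{\vu}^\ast x_{\vw}$ for distinct $\vu, \vw$ of length $n$, so the last assertion of (d) follows by induction on $n$.

\br
From now on let $\phi$ be faithful. Then $\mk{h}_n > 0$, as the determinant of a positive definite matrix. If $\abs{\vs} < \abs{\vu}$, the determinant $h_{\vs, \vu}$ has two equal rows. So by \eqref{Determinant}, the family $\set{D_{\vu}}$ is monic, $D_{\vu} \perp V_{\abs{\vu}}$, and
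\[
h_{\vu} / \mk{h}_{\abs{\vu}} = \ip{x_{\vu}}{D_{\vu}} = \norm{D_{\vu}}^2 > 0.
\]

\br
(a) $\Leftrightarrow$ (f).
If $\set{Q_{\vu}}$ is a MOPS, then \eqref{Projection} with $S = D_{\vu}$ gives $Q_{\vu} \equiv D_{\vu}$, and (f) follows. Conversely, (f) says that $\set{D_{\vu}}$ is a MOPS.

\br
(f) $\Leftrightarrow$ (g).
Suppose that the $D_{\vv}$ with $\abs{\vv} < n$ are mutually orthogonal. They are always orthogonal to the members of higher degree, so Lemma~\ref{Lemma:Projection} applies. For $\abs{\vu} = \abs{\vw} = n$, equation \eqref{Gram} becomes
\[
\ip{D_{\vu}}{D_{\vw}} = \ip{x_{\vu}}{x_{\vw}} - \sum_{\abs{\vv} < n} \frac{h_{\vu, \vv}}{h_{\vv}} \cdot \frac{h_{\vw, \vv}}{\mk{h}_{\abs{\vv}}}.
\]
Under (f) this holds for every $n$, which gives (g). Under (g) it extends the orthogonality from degrees less than $n$ to degrees at most $n$, and (f) follows by induction from the empty case $n = 0$.
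\end{proof}

\begin{Ex}
The choice of $S_{\vu}$ matters already for $d = 1$. Let $\state{P} = P(1)$, and index the polynomials by their degree. The Gram--Schmidt polynomials are $P_n = x^n - 1$ for $n \geq 1$. They form a MOPS, but $x P_3 = P_4 - P_1$, so they satisfy no recursion of the form \eqref{Recursion}. The Stieltjes procedure gives $P_n = x^{n-1}(x - 1)$ for $n \geq 1$. These satisfy \eqref{Recursion}, in the form $x P_0 = P_1 + P_0$ and $x P_n = P_{n+1}$ for $n \geq 1$.
\end{Ex}

\end{document}
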